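\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\LSA}{\textsc{lsa}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}

\title{Solving Sparse Linear Systems with a\\ Subquadratic Number of Arithmetic Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

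\begin{abstract}
We show that every real linear system with $s$ non-zero coefficients and polynomially bounded condition number can be solved to accuracy $\epsilon$ with $s^{3/2+o(1)}\log(1/\epsilon)$ arithmetic operations and comparisons. This breaks the quadratic bound of Conjugate Gradient in the RealRAM model. It covers the 2-commodity, truss and total variation systems that Kyng and Zhang proved to be as hard as general ones. The algorithm needs no floor instruction, but it computes with long numbers and does not lower the bit complexity of the problem.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a truly subquadratic RealRAM algorithm for general sparse linear systems. It assumes nothing about the sparsity pattern or the signs of the entries, and its cost is polylogarithmic in the condition number.

Linear systems in graph Laplacians can be solved in nearly-linear time~\cite{ST14}. Kyng and Zhang~\cite{KZ17} studied whether this extends to three slightly larger classes: 2-commodity Laplacians, 2D truss stiffness matrices and total variation matrices. They pointed out that a subquadratic solver would already be significant. They then proved that a solver with running time $\Otil(s^a)$ for any one of these classes gives such a solver for all polynomially bounded integer systems with $s$ non-zeros. The same holds for Laplacians of simplicial complexes~\cite{DKPZ22}. Thus one exponent $a$ governs all of these problems, and the main question is its value.

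In the RealRAM model, the bound $a\le 2$ goes back to 1952: Conjugate Gradient~\cite{HS52} solves a system in $n$ unknowns with $O(sn)$ operations. Elimination takes $n^{\omega+o(1)}$ operations, where $\omega\le 9/4$ is the exponent of matrix multiplication~\cite{Ope26}, and would not be subquadratic even if $\omega=2$. The lack of progress has led to hardness assumptions. Kyng, Wang and Zhang~\cite{KWZ20} derived lower bounds for packing linear programs from the presumed difficulty of linear equations in the RealRAM model, and recent work still uses $O(sn)$ as the benchmark in that model~\cite{Aug26}.

A separate line of work counts bit operations. Here the $O(sn)$ bound of Conjugate Gradient does not apply, because it needs long numbers. Peng and Vempala~\cite{PV21} and Nie~\cite{Nie22} beat matrix multiplication for sparse systems. Very recently Kelner~\cite{Kel26} obtained $\Otil(sn\log(\kappa/\epsilon))$ bit operations, where $\kappa$ is the condition number. So in both models the exponent has stood at $2$.

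\subsection{Our Results}

{\bf General sparse systems can be solved with exponent $3/2$ in the RealRAM model.}
The following is an informal version of Theorem~\ref{thm:main}.

\begin{theorem}[Subquadratic Solver (Informal)]
Let $A$ be a real matrix with $n$ columns, $s$ non-zeros and polynomially bounded condition number. A randomized RealRAM algorithm minimizes $\norm{Ax-c}$ to accuracy $\epsilon$ with
\[
\left(s+(sn)^{3/4}\right)^{1+o(1)}\log(1/\epsilon)\;\le\; s^{3/2+o(1)}\log(1/\epsilon)
\]
operations in expectation. The matrix may be rectangular or singular.
\end{theorem}

The main term is the cost of Conjugate Gradient raised to the power $3/4$. To our knowledge this is the first bound with $a<2$ for general systems, and therefore the first for the classes of~\cite{KZ17}. It also beats the $\Otil(s\kappa)$ bound of iterative methods once $\kappa\ge s^{1/2+\delta}$. In particular, quadratic hardness of approximately solving sparse systems is false in this model.

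{\bf Dense systems can be solved with a nearly-linear number of operations.}
This is Theorem~\ref{thm:dense}. It is much easier, and follows from a classical packing technique. We include it because the dense assumption of~\cite{KWZ20} is that $\Otil(n^{2.01}\log(1/\epsilon))$ RealRAM operations cannot be beaten. That assumption also fails if multiplications and comparisons are unrestricted.

{\bf What is not proved.}
We do not reach $a=1$, and we do not improve Kelner's bound on bit complexity. Like the $O(sn)$ bound of Conjugate Gradient, our bounds charge one unit for an operation on long numbers. We also use comparisons to read the digits of such numbers, one bit at a time. So our results do not apply to RealRAMs that are restricted in order to be simulated on short words, such as those in~\cite{CVX22}. Section~\ref{sec:bits} returns to this point.

\subsection{Our Algorithm: Discussion and an Example}

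After rounding, we have to solve $Bz=b$, where $B=I+pC$, the matrix $C$ is integral and $p$ is a power of two. Perturbing the input so that it is trivial to invert modulo a small number is Kelner's idea~\cite{Kel26}. It gives a formula for $B^{-1}$ modulo $p^t$ that takes $t$ products with $C$. Recovering the rational vector $B^{-1}b$ from it, as in Dixon's method~\cite{Dix82}, needs $t\approx n$.

We look instead for a nearby right-hand side whose solution is short. Take $2k$ vectors $y_j=\pm\Lambda b+(\text{noise})$, where $\Lambda$ is large. The group $\Z^n/B\Z^n$ has $p^{O(n)}$ elements, so some integer combination $\sum_j v_jy_j$ with coefficients of size $p^{O(n/k)}$ lies in $B\Z^n$. Its solution is an integer vector with $O(n/k)$ digits per entry. Unless the signs cancel, the combination is nearly parallel to $b$.

For example, let $n=1$, $B=25$, $b=1$ and $\Lambda=1000$, and suppose $y_1=1007$ and $y_2=1011$. Then
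\[
2y_1+y_2=3025=25\cdot 121,
\qquad\text{and}\qquad
\frac{121}{3\Lambda}=0.0403\ldots\approx \frac1{25}.
\]

To find $v$, we compute a $k\times 2k$ matrix $X^\top B^{-1}Y$ to $t\approx n/k$ digits and reduce a lattice built from it. Computing this matrix one column at a time would again take $n$ products with $C$. We pack all columns into one vector of long numbers, so $t$ products suffice. Unpacking is cheap because the result has only about $k^2t\approx nk$ digits. For $s=O(n)$ the two costs are $n^2/k$ and $nk$, and they balance at $k=\sqrt n$.

The main difficulty is the lattice. Its dimension is $3k$ and its entries have $\beta\approx\sqrt n$ bits. We can afford about $k^2\beta$ operations, which is just the size of its basis in bits. Lattice reduction rounds numbers constantly, and without a floor instruction a rounding costs as much as the number of bits it produces. We give a recursive reduction in which all rounding is paid for by progress. It rests on two facts. The minors of a change of basis are controlled by how far the two Gram--Schmidt profiles are from being sorted (Lemma~\ref{lem:volume}). And a matrix with small minors can be rounded quickly even when its entries are large (Lemma~\ref{lem:round}).

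Several ingredients come from earlier work. Projecting onto blocks of vectors is the basis of~\cite{Cop94,EGG06,PV21}. Packing is Kronecker substitution, whose power under unit-cost arithmetic was observed by Yuval~\cite{Yuv76} and Pan~\cite{Pan84}. Hiding information inside nearly uniform cosets and then asking for a short relation follows Ajtai~\cite{Ajt96} and Micciancio and Regev~\cite{MR07}. Our reduction is a variant of LLL~\cite{LLL82} that works on nested segments, as in~\cite{KS01,NS16}, and it uses the block recursion of Seysen~\cite{Sey93}. In dimension $d$, the algorithm of~\cite{NS16} takes $(d^4\beta)^{1+o(1)}$ bit operations, and the faster bounds of~\cite{KEF21,RH23} are heuristic. None of these is enough for us, so we give a complete analysis in our model.

\section{Preliminaries}

Logarithms are in base $2$. We write $\norm{\cdot}$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $(x)_+=\max(x,0)$. Floors and congruences of vectors and matrices are entrywise. For index sets $I,I'$, the corresponding submatrix of $N$ is $N_{I,I'}$.

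\subsection{Approximately Solving a Linear System}

Let $\Pi_A$ be the orthogonal projection onto the image of $A$, and let $\kappa(A)$ be the ratio of the largest to the smallest non-zero singular value. We use the error measure of~\cite{KZ17}.

\begin{definition}[Linear System Approximation Problem, \LSA]
Let $A\in\R^{m\times n}$, $c\in\R^m$ and $0<\epsilon\le 1$. A solution to the \LSA\ instance $(A,c,\epsilon)$ is a vector $x$ with $\norm{Ax-\Pi_Ac}\le\epsilon\norm{\Pi_Ac}$.
\end{definition}

We assume that $A$ has no zero row or column, so its number of non-zeros is $s\ge\max(m,n)$.

\subsection{Measuring the Cost of an Algorithm}

We use the standard RealRAM~\cite{EHM20}. An \emph{operation} is an addition, subtraction, multiplication, division or comparison of real numbers, or the toss of a fair coin. There is no floor instruction. With one, the model would solve PSPACE problems in polynomial time~\cite{Sch79}. We compute floors by doubling and binary search, which gives the following.

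\begin{fact}\label{fac:floor}
For real $x$, the integer $\floor{x}$ can be computed with $O(\log(2+|x|))$ operations.
\end{fact}

\begin{fact}[Packing]\label{fac:pack}
Let $N$ be an $a\times a'$ integer matrix whose entries have absolute value less than $Z/2$, where $Z\ge2$ is a given power of two. If $(x,y)\mapsto x^\top Ny$ can be evaluated with $T$ operations, then $N$ can be computed with $T+O(aa'\log Z)$ operations.
\end{fact}

\begin{proof}
Evaluate at $x_i=Z^{(i-1)a'}$ and $y_j=Z^{j-1}$, and add $\frac Z2\sum_{i=0}^{aa'-1}Z^i$. The digits of the result in base $Z$ are the numbers $N_{ij}+Z/2$. Remove them one at a time, starting from the top. Each is the floor of a number in $[0,Z)$.
\end{proof}

\begin{fact}[Rational reconstruction~\cite{WGD82}]\label{fac:recon}
Let $q,N$ be positive integers with $q>2N^2$, and let $0\le w<q$ be an integer. Suppose that $a/a'$ is a fraction in lowest terms with $|a|\le N$, $1\le a'\le N$ and $a\equiv a'w\pmod q$. Then this fraction is unique, and the extended Euclidean algorithm on $(q,w)$ yields it at the first remainder that is at most $N$.
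\end{fact}

The Euclidean algorithm has $O(\log q)$ steps, and the product of its quotients is at most $q$. By Fact~\ref{fac:floor}, it takes $O(\log q)$ operations.

\section{Main Results}

In both theorems the input is an \LSA\ instance $(A,c,\epsilon)$, where $A$ is a real matrix with $n\ge2$ columns and $s$ non-zeros, together with a number $K\ge\kappa(A)$.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that always returns a solution, and whose expected number of operations is at most
\[
\left(s+(sn)^{3/4}\right)\cdot 2^{O(\sqrt{\log n})}\log^2(sK)\log(2/\epsilon).
\]
\end{theorem}

\begin{theorem}\label{thm:dense}
There is a deterministic algorithm that returns a solution after
$O\left((s+n^2)\log^2(sK)\log(2/\epsilon)\right)$ operations.
\end{theorem}

Both proofs pass through the following problem.

\begin{definition}
An \emph{integer system} $(C,b,p)$ consists of a symmetric positive semidefinite matrix $C\in\Z^{n\times n}$, a vector $b\in\Z^n$, and a power of two $p=2^L\ge\max(\norm C,\norm b,100n)$. It has \emph{cost} $s\ge n$ if $C$ can be applied to a real vector with $O(s)$ operations. A \emph{solution} is a vector $z\in\R^n$ with $\norm{(I+pC)z-b}\le1$.
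\end{definition}

\begin{lemma}\label{lem:toInteger}
Let $L_0=21\lceil\log(100sK)\rceil$, and let $L\ge L_0$ be an integer. With $O(sL_0+L)$ operations, the \LSA\ instance $(A,c,1/2)$ can be reduced to an integer system of dimension $n$ and cost $s$ with $p=2^L$.
\end{lemma}

For $F\in\Z^{k\times 2k}$ and a positive integer $q$, define the lattice
\[
\calL(F,q)=\left\{(e,v)\in\Z^k\times\Z^{2k}\;:\;e\equiv Fv\pmod q\right\}.
\]
In the next two lemmas, $r\ge2$ and $J\ge0$ are integers, $k=r^J$ and $\gamma=140\cdot60^J$.

\begin{lemma}\label{lem:lattice}
Let $q=2^\beta$ for an integer $\beta\ge k$, and let $F\in\Z^{k\times2k}$ have entries in $[-q/2,q/2]$. A deterministic algorithm \textup{\textsc{ShortVector}}$(F,q)$ returns a non-zero vector of $\calL(F,q)$ after
\[
O\left((J+1)\,r^3k^2\beta\log^2(2\beta)\right)
\]
operations. If $\calL(F,q)$ contains $k$ linearly independent vectors of length at most $H_0$, then the returned vector has length at most $2^{\gamma k}H_0$.
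\end{lemma}

\begin{lemma}\label{lem:toLattice}
Suppose $k\le n$. An integer system of cost $s$ can be solved with, in expectation, $O(1)$ calls to \textup{\textsc{ShortVector}} and $O(s\beta/L+(n+k^2)\beta)$ further operations. All calls use the same $\beta$, and $k\le\beta=O(nL/k+\gamma k)$.
\end{lemma}

\begin{lemma}\label{lem:dense}
An integer system of cost $s$ can be solved deterministically with $O(s+n^2L^2)$ operations.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dense}]
Adding to $x$ a solution of $(A,c-Ax,1/2)$ at least halves $\norm{Ax-\Pi_Ac}$. So it suffices to treat $\epsilon=1/2$ and to repeat $\lceil\log(1/\epsilon)\rceil$ times. Theorem~\ref{thm:dense} now follows from Lemmas~\ref{lem:toInteger} and~\ref{lem:dense} with $L=L_0$.

For Theorem~\ref{thm:main}, let $r=2^{\lceil\sqrt{\log n}\rceil}$, and let $k=r^J$ be the largest power of $r$ that is at most $\min(n,(sn)^{1/4})$. Then $J\le\sqrt{\log n}$, so $r$ and $\gamma$ are $2^{O(\sqrt{\log n})}$. Apply Lemmas~\ref{lem:toInteger} and~\ref{lem:toLattice} with $L=L_0+\lceil k^2/n\rceil$, so that $\beta=O(\gamma nL/k)$. Since $s\ge n$, we have $n\le r^2k^2$ and $nk\le(sn)^{3/4}$. Hence $n\beta\le r^2k^2\beta$, and
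\[
\frac{s\beta}{L}=O\Big(\frac{\gamma sn}{k}\Big)=O\big(\gamma r\,(s+(sn)^{3/4})\big),
\qquad
k^2\beta=O\big(\gamma(nkL_0+k^3)\big)=O\big(\gamma L_0(sn)^{3/4}\big).
\]
Lemma~\ref{lem:lattice} bounds the cost of the calls. The theorem follows because $\log(2\beta)=O(\log n+\log L_0)$ and $L_0\log^2L_0=O(\log^2(sK))$.
\end{proof}

\subsection{Outline of Remaining Sections}

Section~\ref{sec:toLattice} proves Lemma~\ref{lem:toLattice}, the central reduction. Section~\ref{sec:lattice} proves Lemma~\ref{lem:lattice} and can be read independently. Section~\ref{sec:toInteger} proves Lemma~\ref{lem:toInteger}. Section~\ref{sec:dense} proves Lemma~\ref{lem:dense}, and Section~\ref{sec:bits} discusses bit complexity.

\section{Reducing Integer Systems to Short Lattice Vectors}
\label{sec:toLattice}

Fix an integer system $(C,b,p)$ and let $B=I+pC$. Then $B$ is symmetric, its eigenvalues lie in $[1,2p^2]$, and $\det B$ is odd. The group $G=\Z^n/B\Z^n$ has order $\det B\le p^{3n}$. We set
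\[
H=p^{\lceil 19n/k+\gamma k/L\rceil},\qquad q=H^{11}=p^t=2^\beta,\qquad P=\sum_{i=0}^{t-1}(-pC)^i .
\]
Thus $H\ge p^{19}$, and $\beta$ satisfies the bounds in Lemma~\ref{lem:toLattice}. Also
\begin{equation}\label{eq:inverse}
PB=I-(-pC)^t\equiv I\pmod q .
\end{equation}
The matrix $P$ is never formed. Horner's rule applies it to a vector with $O(ts)$ operations.

\begin{algorithm}[H]
\caption{\textsc{SolveIntegerSystem}$(C,b,p)$}\label{alg:solve}
\begin{algorithmic}[1]
\STATE Choose $\sigma\in\{\pm1\}^{2k}$, $X\in\{0,\dots,p^4-1\}^{n\times k}$, $R\in\{0,\dots,p^4-1\}^{n\times2k}$ and $E\in\{0,\dots,p^{14}-1\}^{k\times2k}$ uniformly and independently.
\STATE $Y\leftarrow p^6\,b\,\sigma^\top+R$.
\STATE Compute $X^\top PY$ by packing. Let $F$ be $X^\top PY+E$ reduced modulo $q$ into $(-q/2,q/2]$.\label{lin:pack}
\STATE $(e,v)\leftarrow\textsc{ShortVector}(F,q)$.
\STATE Compute $PYv$ modulo $q$. Let $u$ be its entrywise rational reconstruction with $N=H^5$.\label{lin:recon}
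\STATE If $z=u/(p^6\sigma^\top v)$ is defined and $\norm{Bz-b}\le1$, return $z$. Otherwise start again.
\end{algorithmic}
\end{algorithm}

Let $\Phi=X^\top B^{-1}Y+E$, a rational matrix that appears only in the analysis. Since $k\le n\le p/100$, bounding spectral norms by Frobenius norms gives
\begin{equation}\label{eq:norms}
\norm X\le p^5/100,\qquad \norm R\le p^5/50,\qquad \norm Y\le p^8,\qquad \norm\Phi+1\le p^{15}.
\end{equation}
For $v\in\Z^{2k}$, let $o(v)$ be the least positive integer for which $o(v)B^{-1}Yv$ is integral. It divides $\det B$. Applying~\eqref{eq:inverse} to this integer vector gives
\begin{equation}\label{eq:cong}
o(v)\,PYv\equiv o(v)\,B^{-1}Yv
\qquad\text{and}\qquad
o(v)\,Fv\equiv o(v)\,\Phi v \pmod q .
\end{equation}

We will use one observation repeatedly. Translating the uniform distribution on a box $\{0,\dots,W-1\}^a$ by an integer vector $g$ changes it by at most $\norm g_1/W$ in total variation.

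\begin{claim}\label{clm:uniform}
Every class of $G$ has a representative $g$ with $\norm g_1\le p^3/100$. The class of each column of $X$ is within total variation distance $1/(100p)$ of uniform on $G$.
\end{claim}

\begin{proof}
Every class contains a vector $g=Bf$ with $\norm f_\infty\le1/2$, and then $\norm g_1\le n\norm B/2\le p^3/100$. Add to the column such a representative of an independent uniform class. The class of the sum is uniform, and the distribution has changed by at most $(p^3/100)/p^4$.
\end{proof}

\subsection{Short Relations Exist}

\begin{lemma}\label{lem:exist}
The vector returned by \textup{\textsc{ShortVector}} always satisfies $\norm{(e,v)}\le H$ and $v\ne0$.
\end{lemma}

\begin{proof}
Call a non-zero $v\in\Z^{2k}$ a \emph{relation} if $Yv\in B\Z^n$ and $\norm v_\infty\le|G|^{1/k}$. Fix any $k$ coordinates. More than $|G|$ vectors supported on them have integer entries in $[0,|G|^{1/k}]$. Two of these give the same class $Yv$, and their difference is a relation. So the span of the relations meets every $k$-dimensional coordinate subspace non-trivially. Every subspace of $\R^{2k}$ has a complementary coordinate subspace, so this span has dimension more than $k$.

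A relation has $o(v)=1$, so $(\Phi v,v)\in\calL(F,q)$ by~\eqref{eq:cong}. By~\eqref{eq:norms} this vector has length at most $p^{15}\sqrt{2k}\,p^{3n/k}\le p^{19n/k}$. By Lemma~\ref{lem:lattice}, the returned vector has length at most $2^{\gamma k}p^{19n/k}\le H$. A non-zero lattice vector with $v=0$ has length at least $q>H$.
\end{proof}

\subsection{Short Vectors Have Small Denominators}

A short lattice vector need not come from a relation, but it nearly does.

\begin{lemma}\label{lem:denominator}
With probability at least $0.99$, every $(e,v)\in\calL(F,q)$ of length at most $H$ has $o(v)\le H^3$.
\end{lemma}

\begin{proof}
Fix $Y$ and $E$. Let $q'$ be an integer with $qq'\equiv1\pmod{\det B}$. For $v\in\Z^{2k}$ and $x\in\Z^n$, define
\[
\chi_v(x)=q'\,x^\top B^{-1}Yv \bmod 1 .
\]
Since $B$ is symmetric, $\chi_v$ vanishes on $B\Z^n$ and is a homomorphism $G\to\R/\Z$. Its image consists of all multiples of $1/o(v)$.

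Suppose that $(e,v)\in\calL(F,q)$ has length at most $H$, and let $x_i$ be the $i$th column of $X$. Put $\psi=(\Phi v-e)_i/q$. By~\eqref{eq:cong}, $o(v)\psi$ is an integer, and so $\psi\equiv qq'\psi\equiv\chi_v(x_i)\pmod1$. By~\eqref{eq:norms}, $|\psi|\le p^{15}H/q\le H^{-9}$. Therefore
\begin{equation}\label{eq:small}
\chi_v(x_i)\text{ is within }H^{-9}\text{ of }0\text{ for all }i\le k .
\end{equation}

This event depends only on the classes of the $x_i$. Suppose first that these are uniform and independent. For a fixed $v$ with $o(v)>H^3$, the probability of~\eqref{eq:small} is at most $(2H^{-9}+1/o(v))^k\le(2H^{-3})^k$. There are at most $(3H)^{2k}$ vectors $v$ of length at most $H$, so a union bound gives $(18/H)^k\le1/200$. By Claim~\ref{clm:uniform}, using the true distribution of $X$ adds at most $k/(100p)\le1/200$.
\end{proof}

\subsection{The Signs Do Not Cancel}

The purpose of $E$ is to hide $\sigma$ from the lattice algorithm.

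\begin{lemma}\label{lem:signs}
With probability at least $0.49$, the returned vector satisfies $|\sigma^\top v|\ge\norm v_\infty$.
\end{lemma}

\begin{proof}
By Claim~\ref{clm:uniform}, write $p^6b=g+Ba$ with $a\in\Z^n$ and $\norm g_1\le p^3/100$. Then $\norm a\le2p^7$, and $\norm{X^\top a}_1\le\sqrt k\norm X\norm a\le p^{13}/100$. By~\eqref{eq:inverse},
\[
F\equiv X^\top P\,(R+g\sigma^\top)+(E+X^\top a\,\sigma^\top)\pmod q .
\]
Condition on $\sigma$ and $X$. Each of the $4k$ columns in the two brackets is within total variation distance $1/(100p)$ of the corresponding column of $R$ or $E$. So $(\sigma,F)$ is within distance $4k/(100p)\le0.01$ of $(\sigma,F_0)$, where $F_0$ is the reduction of $X^\top PR+E$ and is independent of $\sigma$.

The vector $v$ is a function of $F$ alone. For a fixed $v$ we have $|\sigma^\top v|\ge\norm v_\infty$ with probability at least $1/2$: fix all signs except the one at the largest entry, and one of its two values works.
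\end{proof}

\subsection{Putting it All Together}

\begin{proof}[Proof of Lemma~\ref{lem:toLattice}]
Algorithm~\ref{alg:solve} checks its answer, so it is never wrong. Suppose that the events of Lemmas~\ref{lem:denominator} and~\ref{lem:signs} hold, which has probability at least $0.48$. By Lemma~\ref{lem:exist}, the entries of $B^{-1}Yv$ have denominators at most $H^3$ and absolute values at most $p^8H\le H^2$. Since $o(v)$ is odd, \eqref{eq:cong} and Fact~\ref{fac:recon} show that Line~\ref{lin:recon} finds $u=B^{-1}Yv$. As $v\neq0$, we get
\[
\norm{Bz-b}=\frac{\norm{Rv}}{p^6|\sigma^\top v|}\le\frac{\norm R\sqrt{2k}\,\norm v_\infty}{p^6\norm v_\infty}\le1 .
\]
So the expected number of rounds is $O(1)$.

In each round, the first two lines take $O(nkL)=O(k^2\beta)$ operations. We have $\norm P\le p^{2t}=q^2$, so the entries of $X^\top PY$ and $PYv$ are less than $q^3/2$ in absolute value. The form $(Xx)^\top P(Yy)$ can be evaluated with $O(nk+ts)$ operations. By Facts~\ref{fac:floor} and~\ref{fac:pack}, Line~\ref{lin:pack} takes $O(ts+k^2\beta)$ operations. The last two lines take $O(nk+ts+n\beta)$. Finally, $t=\beta/L$.
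\end{proof}

\section{Lattice Reduction Without a Floor Instruction}
\label{sec:lattice}

Let $a_1,\dots,a_d$ be a lattice basis with Gram--Schmidt vectors $a_1^*,\dots,a_d^*$. Its \emph{coefficient matrix} is the unit upper triangular matrix $M$ with $a_j=\sum_iM_{ij}a_i^*$. Its \emph{profile} is the sequence $\ell_i=\log\norm{a_i^*}$. The basis is \emph{size-reduced} if $|M_{ij}|\le1/2$ for $i<j$. Any basis can be size-reduced by subtracting integer multiples of earlier vectors from later ones, and this leaves the profile unchanged.

A \emph{block} is a run of consecutive basis vectors, projected orthogonally to all earlier ones. Its coefficient matrix and profile are the corresponding parts of $M$ and $\ell$. A unimodular transformation of a block lifts to the whole basis and does not change the profile outside the block.

The algorithm stores a basis as its Gram matrix $M^\top D^2M$, where $D=\mathrm{diag}(\norm{a_i^*})$. Gaussian elimination gives $M$, $D^2$ and the Gram matrix of a block with $O(d^3)$ operations. Logarithms and square roots occur only in the analysis.

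\subsection{The Disorder of a Profile}

For a real sequence $x$, let $\dis(x)$ be its $\ell_1$ distance to the set of non-decreasing sequences. For two sequences $x,y$, let $xy$ be their concatenation, and define their \emph{inversion}
\[
\inv(x,y)=\min_{\theta\in\R}\Big[\sum_i(x_i-\theta)_++\sum_i(\theta-y_i)_+\Big].
\]
We write $x(I)=\sum_{i\in I}x_i$, and $\sum x$ for the sum of all entries. For index sets of equal size, $I\preceq I'$ means that the $j$th smallest element of $I$ is at most the $j$th smallest element of $I'$, for all $j$.

\begin{claim}\label{clm:dis}
In the first, third and fourth statements, the sequences $x,y,x',y',x^a$ have a common length $w$.
\begin{enumerate}
\item $\sum x-\sum y\le\inv(x,y)\le\dis(xy)\le\dis(x)+\dis(y)+\inv(x,y)$.
\item If $I\preceq I'$, then $x(I)\le x(I')+\dis(x)$.
\item If $\inv(x^a,x^{a+1})\le\tau$ for $1\le a<g$, then $\dis(x^1\cdots x^g)\le\sum_a\dis(x^a)+g(g+1)\tau$.
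\item Suppose that every prefix sum of $x'y'$ is at most the corresponding prefix sum of $xy$, and let $\Delta=\sum x-\sum x'$. Then $\inv(x,y)\le2\Delta+\inv(x',y')+\dis(x)+\dis(y)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\pi$ clamp each entry of a sequence to a fixed interval. This map preserves monotonicity and does not increase distances. So if $\lambda$ is a nearest non-decreasing sequence to $x$, then $\pi(\lambda)$ is non-decreasing and
\begin{equation}\label{eq:clamp}
\norm{x-\pi(\lambda)}_1\le\norm{x-\pi(x)}_1+\dis(x).
\end{equation}

(1) The first inequality holds because $\sum x-\sum y=\sum_i(x_i-\theta)+\sum_i(\theta-y_i)$. For the second, take a nearest non-decreasing sequence to $xy$ and a threshold $\theta$ between its two halves. For the third, take the optimal $\theta$ and apply~\eqref{eq:clamp} to $x$ with $(-\infty,\theta]$ and to $y$ with $[\theta,\infty)$.

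(2) We have $\lambda(I)\le\lambda(I')$, and $(x-\lambda)(I)-(x-\lambda)(I')\le\norm{x-\lambda}_1$.

(3) Let $\theta_a$ be optimal for $(x^a,x^{a+1})$. For $1<a<g$, summing $\theta_{a-1}-\theta_a\le(\theta_{a-1}-x^a_i)_++(x^a_i-\theta_a)_+$ over $i$ gives $w(\theta_{a-1}-\theta_a)\le2\tau$. So the numbers $\theta_a'=\theta_a+2a\tau/w$ are non-decreasing. Put $\theta'_0=-\infty$ and $\theta'_g=\infty$. Clamping $x^a$ to $[\theta'_{a-1},\theta'_a]$ moves it by at most $2\tau+2(a-1)\tau=2a\tau$. Now sum~\eqref{eq:clamp} over $a$.

(4) Let $\theta$ be optimal for $(x',y')$. The set $I=\{i:\lambda_i>\theta\}$ is a suffix, so the hypothesis gives $x(I)\le x'(I)+\Delta$. Hence
\[
\sum_i(x_i-\theta)_+\le\sum_{i\in I}(x_i-\theta)+\dis(x)\le\sum_i(x'_i-\theta)_++\Delta+\dis(x).
\]
Every prefix $I$ of $y$ satisfies $y'(I)\le y(I)+\Delta$. So in the same way $\sum_i(\theta-y_i)_+\le\sum_i(\theta-y'_i)_++\Delta+\dis(y)$. Add the two bounds.
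\end{proof}

\subsection{The Reduction}

Let $\tau_j=10\,(60r^2)^j$. A sequence of length one is \emph{$0$-reduced}. A sequence of length $r^{j+1}$ is \emph{$(j+1)$-reduced} if its $r$ consecutive segments of length $r^j$ are $j$-reduced, and any two adjacent ones have inversion at most $\tau_j$.

Algorithms~\ref{alg:sweep} and~\ref{alg:merge} call each other. Each takes a size-reduced basis, leaves it size-reduced, and returns the product of the transformations it applied.

\begin{algorithm}[H]
\caption{\textsc{Sweep}$_j$}\label{alg:sweep}
\begin{algorithmic}[1]
\REQUIRE A basis whose profile consists of at most $2r$ segments of length $r^j$, all $j$-reduced.
\WHILE{two adjacent segments $x,y$ have $\inv(x,y)>\tau_j$}
\STATE Call \textsc{Merge}$_j$ on the block formed by these segments, and apply the result to the basis.
\STATE Size-reduce the basis, using Lemma~\ref{lem:size}.\label{lin:size}
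\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\textsc{Merge}$_j$}\label{alg:merge}
\begin{algorithmic}[1]
\REQUIRE A basis of $2r^j$ vectors such that both halves of its profile are $j$-reduced.
\IF{$j=0$}
\STATE While $\ell_1>\ell_2+1$, swap the two vectors and size-reduce.
\ELSE
\STATE Call \textsc{Sweep}$_{j-1}$.
\ENDIF
\end{algorithmic}
\end{algorithm}

The minimum defining $\inv(x,y)$ is attained at an entry of $xy$. So $4^{\inv(x,y)}$ is a minimum of products of ratios of the numbers $\norm{a_i^*}^2$. We precompute the numbers $4^{\tau_j}$ by repeated squaring. The test in \textsc{Sweep} then takes $O(d^2)$ operations in dimension $d$.

\textsc{ShortVector}$(F,q)$ runs \textsc{Sweep}$_J$ on the columns of
\[
\begin{pmatrix}qI_k&F\\0&I_{2k}\end{pmatrix}
\]
and returns the first vector of the resulting basis. These columns form a size-reduced basis of $\calL(F,q)$. Its profile consists of $k$ entries $\beta$ followed by $2k$ zeros. The three segments are constant, so they are $J$-reduced.

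A change to a block is also a change to every basis containing it. We can therefore speak of the profile of the full basis at any moment, even though outer bases are updated only when a call returns. This profile changes only in swaps. In a swap we have $|M_{12}|\le1/2$ and $\norm{a_2^*}<\norm{a_1}/2$, so the new first vector has squared length $\norm{a_2^*}^2+M_{12}^2\norm{a_1}^2\le\norm{a_1}^2/2$. Thus $\ell_2\le\ell_1'\le\ell_1-1/2$ and $\ell'_1+\ell'_2=\ell_1+\ell_2$. All entries stay non-negative, and
\begin{equation}\label{eq:prefix}
\text{every prefix sum of the full profile is non-increasing over time and stays in }[0,k\beta].
\end{equation}

\begin{lemma}\label{lem:progress}
All calls terminate and receive valid inputs. A $j$-reduced sequence has $\dis\le\tau_j/10$. Suppose that a call to \textup{\textsc{Merge}}$_j$ changes the profile $xy$ of its block to $x'y'$, and let $\Delta=\sum x-\sum x'$. Then $x'$ and $y'$ are $j$-reduced, and
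\[
\Delta\ge\tau_j/3,\qquad \dis(xy)+\dis(x'y')\le4\Delta .
\]
\end{lemma}

\begin{proof}
We use induction on $j$, and first show that $\dis(x'y')\le\tau_j/10$. For $j=0$, the loop stops by~\eqref{eq:prefix}, and it stops with $\dis(x'y')\le1=\tau_0/10$. A single entry has $\dis=0$.

Let $j\ge1$. By induction, every call made by \textsc{Sweep}$_{j-1}$ keeps all segments $(j-1)$-reduced and lowers a prefix sum by at least $\tau_{j-1}/3$. So the loop stops, and then $x'$ and $y'$ are $j$-reduced. Take at most $2r$ sequences that are $(j-1)$-reduced, with adjacent inversions at most $\tau_{j-1}$. By Claim~\ref{clm:dis}(3), their concatenation has
\[
\dis\le\big(r/5+2r(2r+1)\big)\tau_{j-1}\le6r^2\tau_{j-1}=\tau_j/10 .
\]
This applies to $x'y'$ and to every $j$-reduced sequence.

For any $j$, the call is made only when $\iota=\inv(x,y)>\tau_j$. Parts (1) and (4) of Claim~\ref{clm:dis} give $\iota\le2\Delta+0.3\tau_j$, so $\Delta\ge0.35\iota\ge\tau_j/3$. Part (1) also gives $\dis(xy)+\dis(x'y')\le\iota+0.3\tau_j\le1.3\iota\le4\Delta$. The outermost loop stops for the same reason as the others.
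\end{proof}

\subsection{Bounding the Volume of a Change of Basis}

For a real matrix $N$, let $\vol(N)$ be the logarithm of the largest absolute value of a minor of $N$. We include the empty minor, so $\vol(N)\ge0$. Passing to a submatrix does not increase $\vol$. For matrices with at most $d$ rows and columns, we use three further properties.
\begin{itemize}
\item $\vol(NN')\le\vol(N)+\vol(N')+d$, by the Cauchy--Binet formula.
\item If $\det N=\pm1$, then $\vol(N^{-1})=\vol(N)$, by Jacobi's formula for complementary minors.
\item If all entries of $N$ lie in $[-1,1]$, then $\vol(N)\le d\log d$, by Hadamard's inequality.
\end{itemize}

\begin{lemma}\label{lem:volume}
Let a basis have coefficient matrix $M$ and profile $\ell$. Suppose that multiplying it on the right by a unimodular matrix $U$ gives a basis with coefficient matrix $M'$ and profile $\ell'$. Then $T=MUM'^{-1}$ satisfies $\vol(T)\le\dis(\ell)+\dis(\ell')$.
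\end{lemma}

\begin{proof}
Write the bases as $QDM$ and $Q'D'M'$, where $Q$ and $Q'$ have orthonormal columns with the same span. Then $W=Q^\top Q'$ is orthogonal, $T=D^{-1}WD'$ and $\det T=\pm1$. The minors of $T^{-1}=D'^{-1}W^\top D$ are the numbers
\[
\det(W_{I,I'})\;2^{\ell(I)-\ell'(I')},
\]
and $|\det W_{I,I'}|\le1$. So it suffices to bound $\ell(I)-\ell'(I')$ when $\det W_{I,I'}\ne0$.

Among the pairs $(S,S')$ with $I\preceq S$, $S'\preceq I'$ and $\det W_{S,S'}\ne0$, choose one that maximizes $\sum_{i\in S}i-\sum_{i\in S'}i$. By Cauchy--Binet applied to $U=M^{-1}TM'$,
\[
\det U_{S,S'}=\sum_{V,V'}\det\big((M^{-1})_{S,V}\big)\,\det(T_{V,V'})\,\det(M'_{V',S'}).
\]
The matrices $M^{-1}$ and $M'$ are unit upper triangular. So a non-zero term has $S\preceq V$, $V'\preceq S'$ and $\det W_{V,V'}\ne0$. By the choice of $(S,S')$, the only such term is $(V,V')=(S,S')$. Hence
\[
\det U_{S,S'}=\det(W_{S,S'})\;2^{\ell'(S')-\ell(S)} .
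\]
The left side is an integer and the right side is not zero, so $\ell(S)\le\ell'(S')$. By Claim~\ref{clm:dis}(2),
\[
\ell(I)\le\ell(S)+\dis(\ell)\le\ell'(S')+\dis(\ell)\le\ell'(I')+\dis(\ell)+\dis(\ell').\qedhere
\]
\end{proof}

\subsection{Rounding Matrices of Small Volume}

A $d\times d$ matrix of volume $V$ can have $V$-bit numbers in all of its entries, so rounding them one at a time can take $d^2V$ operations. But such a matrix is close to having low rank, and we can round its factors instead.

\begin{lemma}\label{lem:round}
Let $N$ have at most $d\ge2$ rows and columns, and let $V\ge\max(\vol(N),d^2)$. Then $\floor N$ can be computed with $O(dV\log V)$ operations.
\end{lemma}

\begin{proof}
Define the \emph{size} of a rank-one matrix to be the logarithm of its largest absolute entry. Run Gaussian elimination with complete pivoting on $N$ until all remaining entries lie in $[-1,1]$. With $O(d^3)$ operations, this writes $N$ as the remainder plus at most $d$ rank-one terms. The largest absolute entry of each term is that of its pivot. The product of the pivots is a minor of $N$ up to sign. So the sizes are positive and sum to at most $V$.

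Now repeatedly \emph{split} any term $xy^\top$ whose size $h$ exceeds $d+4$. To do so, rescale its factors so that $\norm x_\infty,\norm y_\infty\le2^{\lceil h/2\rceil}$, and write
\[
xy^\top=\floor x\floor y^\top+(x-\floor x)\,y^\top+\floor x\,(y-\floor y)^\top .
\]
Add the first summand to an integer matrix $Z$, which starts at zero. Keep the other two as new terms, if they are non-zero. Each has size at most $h/2+1$.

Give a term of size $h$ the weight $h-2$. A split takes $O(dh+d^2)=O(d(h-2))$ operations by Fact~\ref{fac:floor}, and each of the two new terms has at most half the weight. So there are $O(\log V)$ generations, and the terms split in one generation have total weight at most $V$. All splits together take $O(dV\log V)$ operations.

At the end there are $O(V\log V)$ terms, each of size at most $d+4$. So the entries of $N-Z$ have absolute value $2^{O(d+\log V)}$. Computing $\floor N=Z+\floor{N-Z}$ entry by entry takes $O(d^3+d^2\log V)$ operations.
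\end{proof}

\begin{lemma}\label{lem:size}
A basis of dimension $d\geq 2$ with coefficient matrix $M$ can be size-reduced with $O(dV\log^2V)$ operations, for any $V\ge\max(\vol(M),d^2)$.
\end{lemma}

\begin{proof}
We need a unit upper triangular integer matrix $S$ for which $MS$ is size-reduced. Split the indices into two nearly equal parts, and write $M=\left(\begin{smallmatrix}M_1&M_{12}\\0&M_2\end{smallmatrix}\right)$. Recursively find such matrices $S_1$ and $S_2$ for $M_1$ and $M_2$, and let $N=(M_1S_1)^{-1}M_{12}S_2$. Since $S_2=M_2^{-1}(M_2S_2)$, we have $\vol(N)\le2V+O(d\log d)=O(V)$. Compute $\floor N$ by Lemma~\ref{lem:round}. Then
\[
M\begin{pmatrix}S_1&-S_1\floor N\\0&S_2\end{pmatrix}
=\begin{pmatrix}M_1S_1&M_1S_1(N-\floor N)\\0&M_2S_2\end{pmatrix}
\]
has entries of absolute value at most $d$.

Finish with ordinary size reduction: treat the columns from left to right, and each column from the bottom up. One subtraction at most doubles the bound on the entries of the current column. So every multiplier has $O(d)$ bits, and this stage takes $O(d^3)$ operations. The bound $V$ is valid for all recursive calls. Each of the $O(\log d)$ levels of the recursion therefore takes $O(dV\log V)$ operations.
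\end{proof}

Neither procedure needs to know $V$.

\subsection{Putting it All Together}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
We first bound the cost. Consider one iteration of \textsc{Sweep}$_j$ on a basis of dimension $d\le2r^{j+1}$ with coefficient matrix $M$. Suppose that \textsc{Merge}$_j$ returns $U$ and makes progress $\Delta$, in the sense of Lemma~\ref{lem:progress}. Let $T$ be the matrix of Lemma~\ref{lem:volume} for the block. Then $\vol(T)\le4\Delta$. The block is size-reduced before and after the call, so $\vol(U)\le4\Delta+O(d\log d)$.

The matrix of Gram--Schmidt vectors of the block is multiplied on the right by $T$. So the coefficient matrix that enters Line~\ref{lin:size} is
\[
(I\oplus T^{-1}\oplus I)\;M\;(I\oplus U\oplus I),
\]
and its volume is at most $8\Delta+O(d\log d)$. We apply Lemma~\ref{lem:size} with $V=O(\Delta+d^2)$. Since $\Delta\ge\tau_j/3\ge r^{2j}$, we have $V=O(r^2\Delta)$. Since $\Delta\le k\beta$, $d\le3k$ and $k\le\beta$, we have $\log V=O(\log(2\beta))$. The rest of the iteration takes $O(d^3)$ operations. This also pays for the final test of the \textsc{Sweep} called inside it. So, apart from the iterations nested in it, the iteration takes
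\[
O\left(r^{j+3}\,\Delta\log^2(2\beta)\right)
\]
operations. For $j=0$ this bound covers the swaps too. Indeed, after a swap $|M_{12}|\le2^{\ell_1-\ell_1'}$ by Cauchy--Schwarz, so the size reduction takes $O(\ell_1-\ell'_1)$ operations.

A call to \textsc{Merge}$_j$ lowers by $\Delta$ a prefix sum of the full profile at a position divisible by $r^j$. There are $3k/r^j$ such positions. By~\eqref{eq:prefix}, the values $\Delta$ of all calls to \textsc{Merge}$_j$ sum to at most $3k^2\beta/r^j$. So each of the $J+1$ levels takes $O(r^3k^2\beta\log^2(2\beta))$ operations. The outermost call needs $O(k^3)=O(k^2\beta)$ more.

We now bound the length of the output. Let $a_1,\dots,a_{3k}$ be the final basis and $\ell$ its profile. By Lemma~\ref{lem:progress} and Claim~\ref{clm:dis}(3), $\dis(\ell)\le13\tau_J$. The $k$ given vectors generate a sublattice of determinant at most $H_0^k$. Choose a basis of this sublattice in echelon form with respect to $a_1,\dots,a_{3k}$, so that the last non-zero coordinates of its vectors are at positions $i_1<\dots<i_k$. Its $j$th vector is at distance at least $\|a^*_{i_j}\|$ from the span of the earlier ones. Hence $\ell(\{i_1,\dots,i_k\})\le k\log H_0$. By Claim~\ref{clm:dis}(2), the mean of $\ell_1,\dots,\ell_k$ is at most $\log H_0+13\tau_J/k$.

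By Claim~\ref{clm:dis}(1), the mean of the first segment of a $(j+1)$-reduced sequence exceeds the mean of the whole sequence by at most $r\tau_j/r^j$. Applying this for $j=J-1,\dots,0$ gives
\[
\log\norm{a_1}=\ell_1\le\log H_0+130\,(60r)^J+10r\sum_{j<J}(60r)^j\le\log H_0+\gamma k .\qedhere
\]
\end{proof}

\section{Rounding and Scaling to an Integer System}
\label{sec:toInteger}

\begin{proof}[Proof of Lemma~\ref{lem:toInteger}]
Scale $A$ so that its largest absolute entry is $1$. Its non-zero singular values then lie in $[1/K,\sqrt s]$. Let $N=A^\top A$ and $f=A^\top c$. If $f=0$, then $x=0$ is a solution. Otherwise scale $c$ so that $\norm f_\infty=1$. Both scalings are undone at the end.

Let $x^*=N^\dagger f$, so that $Ax^*=\Pi_Ac$. From $f=A^\top\Pi_Ac$ we get $\norm{\Pi_Ac}\ge1/\sqrt s$. So it suffices to find $x$ with $\norm{x-x^*}\le1/(2s)$.

Let $\Theta=2^{\lceil\log(100sK)\rceil}$ and $\lambda=\Theta^{-6}$, and put $x_\lambda=(N+\lambda I)^{-1}f$. Since $f$ lies in the image of $N$,
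\[
\norm{x_\lambda}\le K^2\sqrt n,\qquad\norm{x_\lambda-x^*}\le\lambda K^4\sqrt n\le\Theta^{-2}.
\]
With $O(s\log\Theta)$ operations, compute $\widetilde A=\floor{\Theta^{10}A}$ and $b=\floor{\Theta^{10}f}$. Let $C=\widetilde A^\top\widetilde A+\Theta^{14}I$, which we apply without forming it. Each of $\norm C$, $\norm b$ and $100n$ is at most $\Theta^{21}\le p$. So $(C,b,p)$ is an integer system of cost $s$.

Given a solution $z$, return $x=p\,\Theta^{10}z$. To check it, let $N'=(I+pC)/(p\,\Theta^{20})$. All eigenvalues of $N'$ are at least $\lambda$. Since $\|\Theta^{-10}\widetilde A-A\|\le\sqrt s\,\Theta^{-10}$, we have $\norm{N'-N-\lambda I}\le4s\,\Theta^{-10}$. Therefore
\[
\norm{N'x-f}\le(1+\sqrt n)\,\Theta^{-10},\qquad\norm{N'x_\lambda-f}\le4sK^2\sqrt n\,\Theta^{-10}.
\]
It follows that $\norm{x-x_\lambda}\le6s^{3/2}K^2\Theta^{-4}\le\Theta^{-2}$, and so $\norm{x-x^*}\le2\Theta^{-2}\le1/(2s)$.
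\end{proof}

\section{Dense Systems}
\label{sec:dense}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
By Fact~\ref{fac:pack}, we can write down $B=I+pC$ with $O(s+n^2L)$ operations. The same fact multiplies two $n\times n$ matrices of $O(L)$-bit integers with $O(n^2L)$ operations, because the bilinear form of their product can be evaluated with $O(n^2)$ operations.

Let $N=I-B/(4p^2)$, so that $\norm N\le1-1/(4p^2)$, and let $T=4L$. Then
\[
\frac{B}{4p^2}\prod_{i<T}\big(I+N^{2^i}\big)=I-N^{2^T},\qquad\big\|N^{2^T}\big\|\le e^{-p^2/4}.
\]
Put $N_0=N$, and let $N_{i+1}$ be $N_i^2$ with its entries rounded down to multiples of $\delta=p^{-17}$. By induction $\|N_i-N^{2^i}\|\le(3^i-1)n\delta/2\le1$ for $i\le T$. Return $z=(4p^2)^{-1}\prod_{i<T}(I+N_i)\,b$.

Every factor has norm at most $3$, so this product of matrices differs from the exact one by at most $T\,9^Tn\delta\le p^{15}\delta$. Hence $\norm{Bz-b}\le p\,e^{-p^2/4}+p^{16}\delta\le1$. The $T$ squarings and roundings take $O(n^2L^2)$ operations.
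\end{proof}

\section{Why Not Count Bit Operations?}
\label{sec:bits}

Let $s=O(n)$ and $K=n^{O(1)}$. The packed numbers in Algorithm~\ref{alg:solve} then have $n^{3/2+o(1)}$ bits, so a direct simulation on short words is slower than Kelner's algorithm. Without packing, Line~\ref{lin:pack} takes $kt\approx n$ products with $C$, which is quadratic time again. Packing also explains why $n^{1/2+o(1)}$ matrix--vector products can suffice despite lower bounds such as those of~\cite{DEM26}: we round the matrix first, and one exact product with an integer matrix can carry many vectors.

Two questions remain open. One is whether the exponent can be lowered from $3/2$ to $1$ in the RealRAM model. The other is whether any exponent below $2$ is possible in bit operations. Theorem~\ref{thm:main} shows that a negative answer to the second question would have to come from the cost of precision, and not from the number of arithmetic operations.

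\end{document}
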